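\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{quest}[subsection]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\head}[1]{\medskip\noindent{\textbf{\sffamily #1}}}
\newcommand{\step}[1]{\medskip\emph{Step~#1}.}

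\title{Irrationality of rationally connected quotients and of Fano degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a bound on the degree of irrationality of a variety $X$ passes to the base $Y$ of a fibration with rationally connected fibres. We prove that it does when $Y$ is a surface that dominates no isotrivial properly elliptic surface with complex multiplication, when $X$ is a threefold, and, in every dimension, when all non-uniruled varieties dominated by $Y$ are of general type. In the first and last cases the degree of irrationality of $Y$ is therefore bounded by a function of its stable degree of irrationality. We show that the problem is equivalent to the question of Birkar and Loginov on degenerations of klt Fano varieties, asked for the maximal rationally connected quotient. This settles that form of the question for degenerations of threefolds, and in any dimension for quotients of the above kinds.
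\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

Varieties are defined over $\C$ unless another ground field is named.

\head{Degenerations of Fano varieties and their quotients.}
The \emph{degree of irrationality} $\irr(X)$ of a variety $X$ is the minimal degree of a dominant rational map to $\PP^{\dim X}$; see \cite{BDELU}. Consider a klt Fano fibration $\mc X\to Z$ over a smooth curve, and an irreducible fibre with reduction $F$ such that $(\mc X,tF)$ is lc. When $\dim\mc X=3$, Birkar and Loginov prove that $F$ is ruled over a curve whose gonality is bounded in terms of $t$ \cite[Theorem~1.1]{BL}. They ask whether, in any dimension, $F$ has a map $F\bir C$ with rationally connected fibres and with $\irr(C)$ bounded \cite[Question~1.4]{BL}. Birkar and Qu prove this when the generic fibre is $\epsilon$-lc, with a bound depending also on $\epsilon$ \cite[Theorem~1.3]{BQ}.

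The question leaves the choice of $C$ open. The canonical choice, and the one made in dimension three, is the maximal rationally connected quotient $R(F)$. The following result shows what this choice involves.

\begin{thm}\label{t-degen}
\emph{(1)} With $\mc X$, $F$ and $t>0$ as above, $\irr(F)$ is bounded in terms of $\dim\mc X$ and $t$.

\emph{(2)} If $W$ is a variety with $\irr(W)=e$, then $W\times\PP^1$ is birational to such an $F$ with $t=1/e$.
\end{thm}

So $C=F$ always works, and the question for $C=R(F)$ is equivalent to the following one.

\begin{quest}\label{q-main}
Let $X\bir Y$ be a dominant map with rationally connected general fibres. Is $\irr(Y)$ bounded in terms of $\irr(X)$ and $\dim Y$?
\end{quest}

The answer is easily yes when $Y$ is a curve. For $X=Y\times\PP^m$ the question compares $\irr(Y)$ with Bastianelli's \emph{stable degree of irrationality}
\[ \operatorname{stab.irr}(Y)=\min_m\ \irr(Y\times\PP^m). \]
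These two invariants have been compared for hypersurfaces of large degree, using holomorphic forms and the Cayley--Bacharach property \cite{Ba,Ya}. We know of no earlier general comparison, even for surfaces.

\head{Descent of bounded irrationality.}
Call a surface \emph{CM-isotrivial} if it has Kodaira dimension one and the smooth fibres of its elliptic fibration are isomorphic to one curve with complex multiplication. Our main result is the following.

\begin{thm}\label{t-main}
For natural numbers $n,d$ there is a number $c(n,d)$ with the following property. Let $X\bir Y$ be a dominant map with rationally connected general fibres, where $\dim Y=n$ and $\irr(X)\le d$. Assume one of the following:
\begin{itemize}
\item[\emph{(1)}] $Y$ is a surface that dominates no CM-isotrivial surface;
\item[\emph{(2)}] $\dim X\le3$;
\item[\emph{(3)}] every non-uniruled variety of positive dimension dominated by $Y$ is of general type.
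\end{itemize}
Then $\irr(Y)\le c(n,d)$.
\end{thm}

In (1) and (3) the dimension of $X$ is arbitrary. Case (1) includes all K3 surfaces and all non-isotrivial elliptic surfaces, among them surfaces without holomorphic forms.

\begin{cor}
In cases \emph{(1)} and \emph{(3)},
\[ \operatorname{stab.irr}(Y)\le\irr(Y)\le c\big(n,\operatorname{stab.irr}(Y)\big). \]
\end{cor}

\begin{cor}
Let $\mc X$, $F$ and $t$ be as in Theorem~\ref{t-degen}. If $\dim\mc X\le4$, or if $R(F)$ satisfies \emph{(1)} or \emph{(3)}, then $\irr(R(F))$ is bounded in terms of $\dim\mc X$ and $t$.
\end{cor}

Case (3) follows at once from a statement about arbitrary $Y$.

\begin{thm}\label{t-reduce}
Let $X\bir Y$ be a dominant map with rationally connected general fibres, where $\dim Y=n$ and $\irr(X)\le d$. Then there is a generically finite dominant map $Y\bir Y_0\times\PP^k$, of degree bounded in terms of $n,d$, such that $Y_0$ is either a point, or non-uniruled and not of general type.
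\end{thm}

We do not answer Question~\ref{q-main} completely. It remains open for CM-isotrivial surfaces, for non-uniruled varieties of higher dimension that are not of general type, and for varieties dominating these. Complex multiplication interferes at one point, in Step~1 of \S\ref{ss-iso}.

Case (1) uses the existence of good minimal models in all dimensions, proved in the recent preprints \cite{OAI,LA}. Cases (2) and (3) and Theorems~\ref{t-degen}, \ref{t-reduce} and \ref{t-prim} do not depend on these preprints.

\head{Primitive covers and sketch of the proof.}
A generically finite dominant map of degree at least two is \emph{primitive} if its extension of function fields has no proper intermediate field. We factor a map $X\bir\PP^{\dim X}$ into primitive ones and use the following result. Here $\epsilon(L)$ is the Seshadri constant at a very general point.

\begin{thm}\label{t-prim}
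Let $X\bir T$ be a primitive map of degree at most $d$ between varieties of dimension $n$ over a ground field as in \S\ref{ss-conv}. Assume that $X$ is uniruled. Let $Z$ be a smooth model of the geometric Galois closure, and let $L$ be a nef $\Q$-divisor on $Z$ with $K_Z-L$ pseudo-effective. Then $\epsilon(L)$ is bounded in terms of $n,d$.
\end{thm}

Suppose that the branch divisor is large compared with a suitable polarisation $A$ of $T$. Let $N$ be the positive part of $K_X+(2n+4)A$, and let $g$ generate the inertia group of a divisor on $Z$. Then $N$ and $gN$ agree on that divisor, and we show that this makes them comparable everywhere. By primitivity all conjugates of $N$ are comparable, which is incompatible with the rational curves on $X$.

The theorem gives a Galois-invariant fibration with bounded fibres when $Z$ is of general type, and Theorem~\ref{t-reduce} follows by induction. For surfaces we need two more arguments. Section~\ref{s-bounded} bounds $\irr(R(X))$ when $X$ has a fibration with bounded fibres over a rationally connected base. Section~\ref{s-surf} treats the case where $Z$ is not of general type. The hardest situation there is that of an elliptic surface $Y$ without multisections of small degree, which we exclude by a study of differential forms on $T$.

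\head{Related work.}
Theorem~\ref{t-degen}(1) is proved by the toroidal method of \cite{BQ}, with an induction on Mori fibre spaces like the one used for Stein degrees in \cite{BQ2}. Part (2) extends \cite[Example~2.3]{BL}. Comparing the components of a ramification divisor is an idea from Nori's work on Zariski's conjecture \cite{No}, and our estimate on a formal neighbourhood is in the spirit of Bost's slope method \cite{Bo}. Lemma~\ref{l-chain} is a version of the argument of Ein, K\"uchle and Lazarsfeld \cite{EKL}. The Calabi--Yau step of Section~\ref{s-bounded} is close to the boundedness results of \cite{B4,JJZ}.

\section{\bf Preliminaries}

The letter $c$ denotes a positive constant, which may change from line to line. It depends only on the numbers fixed in the statement being proved, and \emph{bounded} means at most such a constant.

\subsection{Varieties and fibrations}\label{ss-conv}
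A \emph{ground field} $K$ is $\C$ or the function field of a complex variety. Varieties over $K$ are geometrically integral, and projective unless we say otherwise. We freely replace them by birational models. Geometric notions refer to $\overline K$, which we identify with $\C$. An MMP over $\C(S)$ is the generic fibre of an MMP over $S$. We use \cite{BCHM} without further comment.

A \emph{fibration} is a dominant rational map with geometrically integral generic fibre. It is an \emph{RC fibration} if this fibre is rationally connected or a point. By \cite{GHS}, a composite of RC fibrations is an RC fibration, and $R(X)$ is not uniruled. For a dominant map $X\bir S$, let $\irr(X/S)$ be the least degree of $K(X)$ over a purely transcendental extension of $K(S)$.

\begin{lem}\label{l-irr}
Let $X\bir Y\bir S$ be dominant maps.
\begin{itemize}
\item[\emph{(1)}] $\irr(X/S)\le\irr(X/Y)\irr(Y/S)$.
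\item[\emph{(2)}] If $X\bir S$ is an RC fibration, then $\irr(X/S)$ is bounded in terms of its relative dimension.
\item[\emph{(3)}] If $\dim Y\le\dim S+1$, then $\irr(Y/S)\le\irr(X/S)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is clear. For (2), run an MMP over $S$ to reach a Mori fibre space. Its generic fibre is a terminal Fano variety, so a bounded anticanonical multiple embeds it with bounded degree \cite{B2}. Project, and apply induction to the base.

Part (3) is clear in relative dimension zero. Otherwise, the preimage of a general line gives a curve over $K(S)$ which dominates the generic fibre of $Y$ and carries a function of degree at most $\irr(X/S)$. Take a nonconstant coefficient of the characteristic polynomial of this function over $K(Y)$.
\end{proof}

\subsection{Bounded fibrations}\label{ss-bounded}
A fibration $X\bir W$ is \emph{$v$-bounded} if its generic fibre is birational over $K(W)$ to a subvariety of a projective space of degree at most $v$. Then $\irr(X/W)\le v$.

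In fixed dimension these generic fibres come from finitely many families. A construction made on the generic member of a family spreads out to an open set of the base. So by Noetherian induction, the relative maximal rationally connected fibration and the relative Iitaka fibration of a bounded fibration factor it into two bounded fibrations.

\subsection{Galois closures}\label{ss-galois}
Let $\pi\colon X\bir T$ be dominant of degree $d$ over $K$. We write $Z$ for a smooth model of its Galois closure over $\overline K$, and $H\subset G$ for the Galois groups of $Z$ over $X$ and $T$. The field $\overline K(Z)$ is also Galois over $K(T)$, with group $\mc G$ say. If $\pi$ is primitive, then $\mc G$ acts primitively on the $d$ sheets. A map $f\colon X\bir Y$ has $d$ conjugates $p_1,\dots,p_d\colon Z\bir Y$.

\begin{lem}\label{l-subfield}
Let $f$ be an RC fibration, and let $\overline K\subset\mathsf F\subset\overline K(Z)$ be a $\mc G$-stable subfield. Define $X_1,T_1,Y_1$ by intersecting $K(X),K(T),K(Y)$ with $\mathsf F$. Then $X_1\bir Y_1$ is an RC fibration and $X_1\bir T_1$ has degree at most $d$. If $\pi$ is primitive, then $X_1\bir T_1$ is primitive or birational.
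\end{lem}

\begin{proof}
The claims about $T_1$ follow from Galois theory. The field $K(Y_1)$ is algebraically closed in $K(X_1)$. Let $R$ be the maximal rationally connected quotient of $X_1$ over $Y_1$. A very general fibre of $f$ maps into a fibre of $R\bir Y_1$ and passes through a very general point, so it maps to a point. Hence $K(R)\subset K(Y)\cap\mathsf F=K(Y_1)$.
\end{proof}

In particular, taking for $\mathsf F$ the function field of the image of $Z$ in $Y^d$, we keep $Y$ and arrange $\dim X\le d\dim Y$.

\subsection{Positivity}\label{ss-pos}
For $\Q$-divisors, $L\preceq M$ means that $M-L$ is pseudo-effective. We often omit pullbacks. We use the following facts in dimension $n$.
\begin{itemize}
\item[(P1)] If $L,M$ are nef and $M$ is big, then $L\preceq n\frac{L\cdot M^{n-1}}{M^n}M$. This is Siu's inequality \cite[Theorem~2.2.15]{La}.
\item[(P2)] If $L\preceq M$ are nef, then $\epsilon(L)\le\epsilon(M)$, since curves through a very general point move in covering families. Pullback by a map of degree $e$ multiplies $\epsilon$ by at most $e$. If $\epsilon(A)>2$, then $mA$ generates $2m$-jets at a general point for sufficiently divisible $m$ \cite[\S6]{ELMNP}.
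\item[(P3)] Let $h\colon X\to W$ be a surjective morphism of smooth varieties. If $X$ is not uniruled, then $h^*K_W\preceq K_X$. If $h$ is a fibration with non-uniruled fibres, then for every movable curve class $\alpha$ the Harder--Narasimhan slopes of $\Omega_{X/W}$ modulo torsion lie in $[0,K_{X/W}\cdot\alpha]$ \cite{CP}.
\item[(P4)] For $Y$ of general type, $|mK_Y|$ is birational for some $m$ depending only on $n$; see \cite[Theorem~1.3]{HMX}.
\item[(P5)] Let $\phi\colon G\to C$ be a morphism from a smooth variety onto a smooth curve, with fibre class $\mathsf f$. Let $\mc L$ be a line bundle with $\mc L\equiv K_{G/C}+\Delta+M-s\mathsf f$, where $(G,\Delta)$ is klt, $M$ is ample and $s\in\Q$. Then all slopes of $\phi_*\mc L$ are at least $-s$. This follows from weak positivity \cite{F2}, after a general finite base change making $s$ integral.
\end{itemize}

\subsection{Logarithmic orders}\label{ss-log}
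Let $v=\ord_E$ be a divisorial valuation. For a rational differential form $\varphi$, let $\nu_v(\varphi)$ be its order with respect to $\Omega^\bullet(\log E)$ at the generic point of $E$. Logarithmic forms are compatible with finite covers. So after extending $v$, we may apply $\nu_v$ to multivalued forms, and its values are then rational.

The function $\nu_v$ is superadditive for wedge products, and non-negative on pullbacks of logarithmic forms. It is integral on forms fixed by the inertia group. We have $\nu_v(da)=v(a)$ when $v(a)>0$. A form of top degree is regular along $E$ exactly when $\nu_v\ge1$.

\section{\bf Primitive covers}

\subsection{Good divisors}\label{ss-good}
Let $\pi\colon X\to T$ be a generically finite surjective morphism of degree at most $d$ between smooth complex varieties of dimension $n\ge2$. Let $A$ be a semiample $\Q$-divisor on $T$ with $\epsilon(A)>2$. Fix $m=2k$ such that $mA$ is free and $V=H^0(T,mA)$ generates $2m$-jets at a general point. We write $\mc P^j(L)$ for the bundle of $j$-jets, whose first Chern class is $\binom{n+j}{n}\big(L+\frac{j}{n+1}K_T\big)$.

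Put $s_0=n+d+1$ and $\eta=(2ds_0)^{-2}$, and define $\beta$ by $2(2\,n!\,\beta)^{1/n}=\eta$. For a prime divisor $\Delta\subset T$, let $\ell_\Delta$ be the length along $\Delta$ of the cokernel of $V\otimes\OO_T\to\mc P^{2m}(mA)$. A nonzero maximal minor of this map shows that
\begin{equation}\label{e-wronski}
\binom{n+2m}{n}\Big(mA+\frac{2m}{n+1}K_T\Big)-\sum\ell_\Delta\Delta\quad\text{is linearly equivalent to an effective divisor.}
\end{equation}
Call $\Delta$ \emph{good} if $A^{n-1}\cdot\Delta>0$ and $\ell_\Delta\le\beta m^{n+1}$.

Let $D\subset X$ be a prime divisor dominating a good divisor $\Delta$, with ramification index $e\ge2$. Let $x\in D$ be general and put $t=\pi(x)$. In analytic coordinates, $\pi(y,z)=(y,z^e)$, where $y=(y_1,\dots,y_{n-1})$. Put $I=\mf m_t\OO_{X,x}=(y,z^e)$.

\begin{lem}\label{l-good}
\emph{(1)} The cokernel of $V\to\OO_T/\mf m_t^{m}$ has dimension at most $\beta m^n$.

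\emph{(2)} Let $U\subset\mf m_t^k$ be a subspace whose image in $\mf m_t^k/\mf m_t^{2k}$ has codimension at most $2\beta m^n$. For every divisorial valuation $v$ over $\operatorname{Spec}\OO_{X,x}$, with log discrepancy $a(v)$, we have
\[ v(I)\le v(U)/k\le v(I)+\eta d\,a(v). \]
\end{lem}

\begin{proof}
(1) Let $\rho$ be this dimension. Choose a maximal minor $\det(\partial^\alpha\phi_j)$ of order $\ell_\Delta$ along $\Delta$. We may assume that the $\phi_j$ have distinct initial monomials at $t$, with exponents $\alpha_j$. The minor has multiplicity at least $\sum_j|\alpha_j|-\sum_{|\alpha|\le2m}|\alpha|$ at $t$. At least $\rho$ exponents of degree less than $m$ are missing from the $\alpha_j$. Each missing exponent is replaced by one of degree greater than $2m$. Hence $\rho m\le\ell_\Delta$.

(2) On the blow-up of $t$, write the ideal generated by $U$ as $\mf m_t^k\mf b$. For a point of the exceptional divisor with ideal $\mf n$, and for $j\le k$, the space $\mf m_t^k/\mf m_t^{2k}$ maps onto $\OO/\mf n^j$. So $\mf b\subset\mf n^j$ implies $j^n/n!\le2\beta m^n$. Thus $\mf b$ has order at most $\eta k$ at every point over $\operatorname{Spec}\OO_{T,t}$. It follows that $v(\mf b)$ is at most $\eta k$ times the log discrepancy of $v$ over $T$. The latter is $a(v)+(e-1)v(z)\le d\,a(v)$.
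\end{proof}

By \eqref{e-wronski}, the divisor $K_X+(2n+4)A$ is big. Let $X'$ be a minimal model for it, and let $N=K_{X'}+(2n+4)A$, where $A$ also denotes the pushdown. Then $N$ is semiample and big. The variety $X'$ is terminal, since $(2n+4)A$ can be represented by general members with small coefficients. Fix $q$ such that $|qN|$ is free and birational.

For $l$ divisible by $q$ and $\phi\in H^0(lN)$, define the \emph{local norm} of $\phi$ near $x$ by $\Nm\phi=\prod_{\zeta^e=1}\phi(y,\zeta z)$. Let $\mc S_l$ be the linear span of these norms.

\begin{prop}\label{p-local}
The divisor $D$ is not contracted on $X'$. For $\lambda\ge1$, vanishing to order at least $\lambda l$ along $D$ imposes at most $c\lambda^nl^n\,N^{n-1}\cdot D$ conditions on $\mc S_l$, where $c=c(n,d)$.
\end{prop}

\begin{proof}
\emph{Step~1}. We show that $D$ is not in the stable base locus of $K_X+\theta D+(2n+3)A$ for $\theta=0,\frac12$. We may assume that $D$ is smooth. Run an MMP for this divisor, and suppose that a step $\varphi\colon X_i\to X_{i+1}$ contracts $D$.

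Let $\Phi\sim_\Q(2n+2)A$ be $\frac{n+1}{k}$ times an average of many general members of $V\cap\mf m_t^k$. It has multiplicity at least $n+1$ at $x$, so the multiplier ideal $\mc J$ of $(X_i,\theta D+\Phi)$ lies in $\mf m_x^2$. By Lemma~\ref{l-good}, $x$ is an isolated point of its cosupport. The base locus of $A$ does not contain $D$, so $A$ is $\varphi$-nef and $-(K_{X_i}+\theta D+\Phi)$ is $\varphi$-ample. By Nadel vanishing, $\OO_{X_{i+1}}$ maps onto $\OO_{X_i}/\mf m_x^2$. This is impossible, since $\varphi$ contracts a curve through $x$.

So $D$ survives on $X'$, and $N|_D$ is big. Let $C$ be the intersection of $n-2$ general members of $|qN|$ on a resolution of $D$. It is a smooth curve mapping into the smooth locus $X^\circ$ of $X'$. Put $h=N\cdot C>0$. What we have proved gives
\begin{equation}\label{e-degrees}
0\le A\cdot C\le h,\qquad K_{X'}\cdot C\le h,\qquad D\cdot C\ge-2h.
\end{equation}

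\step{2} We construct an ideal on $C\times X^\circ$. Let $\mc E$ be the kernel of $V\otimes\OO_{X^\circ}\to\mc P^{k-1}(mA)$. It is reflexive, hence locally free along $C$. The cokernel has length at most $cm^{n+1}$ along $D$: the jets on $T$ contribute at most $e\ell_\Delta$, and the Jacobian of $\pi$ contributes $(e-1)\frac{k-1}{n+1}\binom{n+k-1}{n}$. Therefore \eqref{e-degrees} gives $\deg\mc E|_C\ge-cm^{n+1}h$.

All slopes of $\mc E|_C\subset V\otimes\OO_C$ are at most zero. So there is a subbundle $\mc E'\subset\mc E|_C$ of corank at most $\beta m^n$, all of whose slopes are at least $-cmh$. Let $\mf a$ be the ideal on $C\times X^\circ$ generated by $\mc E'\boxtimes\OO(-mA)$. Put $\mc J_s=\mc J(\mf a^{s/k})$, and let $\Sigma\subset C\times X^\circ$ be the graph.

For general $x\in C$, the fibre $\mc E_x$ lies in $V\cap\mf m_t^k$ and has codimension $\dim\OO_T/\mf m_t^k$ in $V$. By Lemma~\ref{l-good}(1), part (2) of that lemma applies to $U=\mc E'_x$. Hence, for $s\le s_0$, near $x$ in the fibre $\{x\}\times X^\circ$ we have
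\[ \mc J\big(I^{s/(1-s\eta d)}\big)\subset\mc J_s\subset\mc J(I^s),\qquad\text{where }\ \frac{s}{1-s\eta d}<s+\frac1d. \]
A monomial $z^ay^b$ lies in $\mc J(I^s)$ exactly when $(a+1)/e+|b|+n-1>s$. So on this fibre, near $x$,
\[ \mc J_{n-1+1/e}=\mf m_x,\qquad\mc J_n=I,\qquad\mc J_{s_0}\subset\mf m_x^{e+1}, \]
and $\mc J_{s_0}$ is $\mf m_x$-primary.

\step{3} Consider the vector bundle $\mc P=\OO/I_\Sigma^{e+1}$ on $C$. We claim that for $s=0$, $n-1+1/e$ and $n$, the image of $\mc J_s$ in $\mc P$ has all slopes at least $-ch$.

Take a log resolution $\mu$ of $\mf a$, with $\mf a\OO=\OO(-F)$ and relative canonical divisor $K_\mu$. Put $F'=F/k+F_0$, where $F_0$ is small and effective with general coefficients, and $-F_0$ is $\mu$-ample. The ideals $\mu_*\OO(K_\mu-\lfloor sF'\rfloor)$ equal $\mc J_s$ at these three values of $s$ and at $s_0$. For $0<s\le s_0$, only one component $G$ of $F'$ jumps at a time. By local vanishing, the corresponding quotient of successive ideals is $\mu_*\mc L$, where $\mc L=\OO_G(K_\mu+G-\lfloor sF'\rfloor)$.

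The curve $\Sigma$ is a component of the cosupport of $\mc J_{s_0}$. So this quotient contributes only torsion to the induced filtration of $\mc P$, unless $\mu(G)=\Sigma$. In that case
\[ \mc L\equiv K_{G/C}+\{sF'\}|_G-sF'|_G-(K_{X'}\cdot C)\mathsf f. \]
As $\OO(mA-F)$ is a quotient of the pullback of $\mc E'$, the class $-sF'|_G+ch\,\mathsf f$ is ample. By (P5), all slopes of $\mu_*\mc L$ are at least $-ch$. The claim follows, because $\mc J_{s_0}$ has zero image in $\mc P$.

The case $s=n-1+1/e$ and \eqref{e-degrees} show that all slopes of $\Omega_{X'}|_C$ lie in $[-ch,ch]$. Let $\mc I$ be the image of $\mc J_n$ in $\mc P$, and let $\overline{\mc I}$ be its saturation. The cases $s=0$ and $s=n$, with $\deg\mc P\le ch$, show that $\overline{\mc I}/\mc I$ has length at most $ch$. Write $\delta_w$ for its length at $w\in C$. Note that $\overline{\mc I}$ contains $I_\Sigma^e/I_\Sigma^{e+1}$.

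\step{4} We bound the denominators in the Taylor series of a local norm. Let $W\subset X^\circ\times X^\circ$ be the closure of the set of pairs of general points with the same image in $T$. The ideal generated by $\mc E\boxtimes\OO(-mA)$ has order at least $k$ along each component of $W$, and these components have codimension $n$. So its multiplier ideal with exponent $n/k$ lies in $I_W$. The restriction theorem \cite[\S9.5.A]{La} gives $\mc J_n\subset I_W\OO_{C\times X^\circ}$.

Fix $w\in C$. Put $\delta=\delta_w$ and $O=\widehat\OO_{C,w}=\C[[\tau]]$. In coordinates on $X^\circ$, write $C$ as $\gamma(\tau)$, and write points of the two factors as $\gamma+u$ and $\gamma+u'$. By Step~3, for every multi-index with $|\alpha|=e$, the ideal $I_W\,O[[u,u']]$ contains an element of
\[ \tau^\delta u'^\alpha+(u')^{e+1}+(u). \]
Substitute $u'=\tau^\delta\wt u'$ and $u=\tau^{(e+1)\delta}\wt u$, and divide these elements by $\tau^{(e+1)\delta}$. Let $\mc R$ be the quotient of $O[[\wt u,\wt u']]$ by the resulting series and by $I_W$. By Nakayama's lemma, $(\wt u')^e=0$ in $\mc R/(\wt u)$. Hence $\mc R$ is finite over $O[[\wt u]]$.

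After base change to $\C((\tau))[[\wt u]]$, the ring $\mc R$ becomes the completion of $W$ at the point $(\gamma,\gamma)$. This is the union of the $e$ graphs $z'=\zeta z$, $y'=y$. So the local norm is the norm of the generic fibre of $\mc R$ over $O[[\wt u]]$. Since the latter ring is normal, the local norm of a function regular at the image of $w$ lies in $O[[u/\tau^{(e+1)\delta}]]$.

\step{5} An element of $\mc S_l$ vanishing to order at least $a$ along $D$ has an $a$-th Taylor coefficient, which is a rational section of $\OO_D(elN-aD)$. These coefficients form a space $\Lambda_a$. Let $\mc N\subset\Omega_{X'}|_C$ be the saturated conormal line of $D$. By Step~4, the restrictions of the coefficients to $C$ are regular sections of
\[ \OO_C(elN)\otimes\mc N^a\otimes\OO_C\Big(a(e+1)\sum\delta_ww\Big). \]
By Step~3 this line bundle has degree at most $jh$, where $j=c(l+a)$. As $C$ is general, the moving part $M$ of $\Lambda_a$ satisfies $M\cdot N^{n-2}\le jN^{n-1}\cdot D$.

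Map $D$ generically finitely to $\PP^{n-1}$ by general sections of $qN$. No member of $|M|$ has multiplicity greater than $j/q$ at all the $q^{n-1}N^{n-1}\cdot D$ points of a general fibre, as one sees by intersecting with the preimage of a general line. Thus $\dim\Lambda_a\le(j+q)^{n-1}N^{n-1}\cdot D$. Sum over $a<\lambda l$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-prim}}
If $n=1$, the Hurwitz formula bounds the genus of $Z$. Assume $n\ge2$.

\step{1} We choose a polarisation of $T$. On a smooth model of $X$, let $\Gamma$ be the sum of the class of a covering family of rational curves and a small ample complete intersection class, so that $K_X\cdot\Gamma<0$. Divisors on higher models are paired with $\Gamma$ by pushing down.

Let $A$ run through the nef and big $\Q$-divisors on smooth $K$-models of $T$. The ratios $A^n/(A\cdot\Gamma)^n$ have a finite supremum, by the Khovanskii--Teissier inequality. Choose an ample $A_0$ attaining at least half of it, scaled so that $3\le\epsilon(A_0)\le4$. On a higher $K$-model $T$, let $A$ be the semiample positive part of $K_T+(n+2)A_0$. By \eqref{e-wronski} for $A_0$, and by orthogonality of the Zariski decomposition,
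\[ A_0\preceq A,\qquad A\cdot\Gamma\le(n+2)A_0\cdot\Gamma,\qquad K_T\cdot A^{n-1}\le A^n. \]
The choice of $A_0$ gives the following for every nef $P$ on a $K$-model of $T$:
\begin{equation}\label{e-extremal}
\text{if }P\cdot\Gamma\le cA_0\cdot\Gamma,\text{ then }(P+A)^n\le c'A_0^n\le c'A^n.
\end{equation}
Taking $P=A_0$ and using (P1), we get $A\preceq cA_0$. Hence $3\le\epsilon(A)\le c$.

Let $B$ be the reduced branch divisor on $T$, and put $b=B\cdot A^{n-1}$. It suffices to prove $b\le cA^n$. Indeed, then $L\cdot A^{n-1}\le K_Z\cdot A^{n-1}\le cA^n$, so $L\preceq cA$ and $\epsilon(L)\le c$.

\step{2} Assume that $b/A^n$ is large. By \eqref{e-wronski}, $\sum\ell_\Delta\Delta\cdot A^{n-1}\le cm^{n+1}A^n$. So the good components of $B$ have total degree at least $b/2$.

Take $X'$ and $N$ as in Proposition~\ref{p-local}, and let $D$ run through the ramified divisors over good components. The class $N-\sum D$ is $\Q$-effective, by \eqref{e-wronski} and the ramification formula. Hence
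\begin{equation}\label{e-N}
\sum D\cdot N^{n-1}\le N^n,\qquad b/2\le N\cdot A^{n-1}\le cb.
\end{equation}
Here the last two inequalities are computed on a common resolution of $X$ and $X'$. We take $Z$ to be a smooth $G$-equivariant model dominating both.

\step{3} For a nontrivial cyclic subgroup $J\subset G$, let $D_J$ be the sum of the prime divisors of $Z$ that dominate good components and have inertia group $J$. For some $J$ we have $D_J\cdot A^{n-1}\ge b/c$. The same then holds for every $\mc G$-conjugate of $J$, because $A$ is defined over $K$.

We claim that $gN\preceq cN$ for every $g$ in such a subgroup $J$. This is clear if $J\subset H$. Otherwise put $P=\sum_{g\in J/(J\cap H)}gN$. The products $\prod_g g\phi$, with $\phi\in H^0(lN)$, span a subspace of $H^0(Z,lP)$. Near each component of $D_J$, this subspace is the space $\mc S_l$. These products define a morphism which separates general $G$-orbits, so $\dim\mc S_l\ge l^nP^n/c$ for large $l$.

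By \eqref{e-N} there is a bounded $\lambda$ with $\lambda D_J\cdot A^{n-1}>P\cdot A^{n-1}$. No nonzero section of $lP$ vanishes to order $\lambda l$ along $D_J$. Proposition~\ref{p-local} and \eqref{e-N} therefore give $P^n\le cN^n$. So $gN\cdot N^{n-1}\le cN^n$, and the claim follows from (P1).

\step{4} The conjugates of $J$ generate a nontrivial normal subgroup of a primitive permutation group, and such a subgroup is transitive. Iterating the claim, we get $gN\preceq cN$ for all $g\in G$.

The norms of the members of $|q(K_X+(2n+4)A)|$ span a linear system on $T$ defined over $K$. So $\overline N=\sum_{g\in G/H}gN$ comes from a nef $\Q$-divisor on a $K$-model of $T$. We have
\[ \overline N\cdot\Gamma\le cN\cdot\Gamma\le c\big(K_X+(2n+4)A\big)\cdot\Gamma\le cA_0\cdot\Gamma. \]
By \eqref{e-N} and \eqref{e-extremal}, $b/2\le\overline N\cdot A^{n-1}\le cA^n$. \qed

\section{\bf Quotients of general type}

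A \emph{marked covering family} on $Y$ is an irreducible family of irreducible curves $\gamma\subset Y$ with marked points $y\in\gamma$ that dominate $Y$.

\begin{lem}\label{l-chain}
Let $M$ be a nef and big divisor on a smooth complex variety $Y$. Take finitely many marked covering families with $M\cdot\gamma\le a\mult_y\gamma$. Let $Y\bir Y_1$ be the fibration defined by the rational functions that are constant on their general members. If its very general fibre $V$ has dimension $k>0$, then $M^k\cdot V\le(ka)^k$.
\end{lem}

\begin{proof}
The marking maps are flat over an open set $Y^\circ$. Call a subvariety meeting $Y^\circ$ \emph{stable} if it contains every curve marked at one of its points in $Y^\circ$. By flatness, it suffices to test general points.

Let $V_0=\{y\}$ be a very general point. If $V_i$ is not stable, let $V_{i+1}\supsetneq V_i$ be an irreducible variety swept out by curves marked at general points of $V_i$. We end with the smallest stable subvariety $V(y)=V_j$ through $y$, and $j\le\dim V(y)$. For very general $y'\in V(y)$ we have $V(y')\subset V(y)$, with equality by dimension. So the $V(y)$ are the fibres of a fibration, which must be $Y\bir Y_1$. We may now replace $Y$ by a resolution of $V$.

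Suppose $M^k>(ka)^k$. For some $l$ there is a family of divisors $E_y\in|lM|$ with multiplicity greater than $lka$ at $y$. Let $m_i$ be the multiplicity of $E_y$ along $V_i$, so that $m_j=0$. Differentiation in the parameter \cite[Proposition~2.3]{EKL} gives a divisor in $|lM|$ that does not contain $V_{i+1}$ and has multiplicity at least $m_i-m_{i+1}$ along $V_i$. Intersecting it with the curves that sweep out $V_{i+1}$ gives $m_i-m_{i+1}\le la$. Hence $m_0\le lka$, a contradiction.
\end{proof}

\begin{prop}\label{p-step}
Over a ground field $K$, let $X\bir Y$ be an RC fibration with $\dim X\le n$. Let $X\bir T$ be primitive or birational of degree at most $d$, with $T$ rationally connected. Then there is a fibration $Y\bir Y_0$ with $\irr(Y/Y_0)\le c(n,d)$, where $Y_0$ is a point, or is non-uniruled and not of general type.
\end{prop}

\begin{proof}
We use induction on $\dim X$. By Lemma~\ref{l-irr}(2) we may assume $Y=R(X)$. We may then assume that $Y$ is of general type and of positive dimension. If $\dim X=\dim Y$, take $Y_0$ to be a point. Otherwise $X$ is uniruled and $X\bir T$ is primitive.

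By (P4), choose a bounded $m$ and a model of $Y$ on which the moving part $M$ of $|mK_Y|$ is free and birational. We claim that $Z$ has a marked covering family with
\[ \sum_ip_i^*M\cdot\gamma\le c\mult_z\gamma. \]
If $Z\to Y^d$ is not generically finite onto its image, take curves in its fibres. Otherwise $Z$ is not uniruled, so $\sum p_i^*M\preceq dmK_Z$ by (P3). Then the claim follows from Theorem~\ref{t-prim}, since there are only countably many families of curves.

Let $\mathsf F$ be the field of functions constant on the general members of this family and of its $\mc G$-conjugates. Apply Lemma~\ref{l-subfield}. We have $\dim X_1<\dim X$, and $T_1$ is rationally connected. The nonconstant images of these curves in $Y$ satisfy the hypothesis of Lemma~\ref{l-chain}, and they define $Y\bir Y_1$. Since $|M|$ is birational and defined over $K$, this fibration is bounded. Apply induction to $X_1\bir Y_1$.
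\end{proof}

\subsection{Proof of Theorem~\ref{t-reduce}}
By Lemma~\ref{l-subfield}, we may assume that $\dim X\le nd$ and that $X$ has a map of degree at most $d$ onto a rationally connected variety $T$. We use induction on this degree, with $\dim X$ fixed. By Lemma~\ref{l-irr}(2) we may take $Y=R(X)$. Degree one is then trivial.

Factor the map as $X\bir X'\bir T$ with the first map primitive. Put $S=R(X')$ and $K=\C(S)$. The generic fibre of $X'$ over $S$ is rationally connected, and $Y$ dominates $S$.

Suppose first that $K$ is not algebraically closed in $\C(X)$. By primitivity, $\C(X)$ is the compositum of $\C(X')$ and a finite extension of $K$. So $Y\bir S$ is generically finite of degree at most $d$. Otherwise apply Proposition~\ref{p-step} over $K$. If it produces a $Y_0$ of positive dimension over $K$, then $Y_0$ is non-uniruled and not of general type as a complex variety, and we are done. In all other cases $\irr(Y/S)$ is bounded, and we apply the induction hypothesis to $X'\bir S$. \qed

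\section{\bf Quotients of bounded fibrations}\label{s-bounded}

\begin{thm}\label{t-bounded}
Let $X\bir W$ be a $v$-bounded fibration over a ground field $K$, with $W$ rationally connected and $\dim X\le n$. Then $\irr(R(X)/K)\le c(n,v)$.
\end{thm}

The proof uses good minimal models in dimension at most $n$, which are classical for $n\le3$. A divisor $E\ge0$ is \emph{exceptional} for a morphism $h$ if $h(E)$ has codimension at least two.

\begin{lem}\label{l-slope}
Let $h\colon X\to W$ be a fibration of smooth varieties with non-uniruled fibres, and let $N$ be a divisor on $X$. Assume that on a very general fibre, all members of $|N|$ have multiplicity at most $a$ at a very general point. For every subsheaf $\mc V\subset h_*\OO(N)$ of rank $r$, there is an exceptional $E$ with
\[ \tfrac1r\,h^*\det\mc V\preceq N+aK_{X/W}+E. \]
\end{lem}

\begin{proof}
Filter $h^*\mc V$ by the order of vanishing in the fibre direction at the generic point of $X$. Modulo torsion, the graded pieces embed in $\operatorname{Sym}^i\Omega_{X/W}\otimes\OO(N)$ with $i\le a$. Apply (P3) to every movable class.
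\end{proof}

\begin{lem}\label{l-height}
Let $h\colon X\to W$ be a fibration over $K$ onto a normal variety, with non-uniruled fibres of dimension $r>0$. Let $L$ be very ample on $W$ of bounded degree. Suppose that $|N|$ maps the generic fibre birationally onto a variety of bounded degree $e$. If the $L$-degrees of the subsheaves of $h_*\OO(eN)$ are bounded above, then $X$ is birational over $K$ to a variety of bounded degree.
\end{lem}

\begin{proof}
Take $r+2$ general sections of $N$. They map $X$ birationally onto a hypersurface in $W\times\PP^{r+1}$. Its equation spans the kernel of the map from the trivial bundle of forms of degree $e$ to $h_*\OO(eN)$. This kernel has rank one and degree bounded below, so the hypersurface has bounded degree.
\end{proof}

\subsection{Proof of Theorem~\ref{t-bounded}}
We use induction on $\dim X$, and then on $\dim W$. If $W$ is a point, use \S\ref{ss-bounded}. If $X$ is not uniruled, use Lemma~\ref{l-irr}. If the general fibre $F$ is uniruled, replace $X$ by its relative maximal rationally connected quotient. So we assume that $X$ is uniruled, and that $F$ has positive dimension and is not uniruled.

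\step{1} Suppose $\kappa(F)=0$. After modifying $W$, there is a terminal model $h\colon X\to W$ with $K_X\sim_\Q0/W$ \cite[Theorem~2.12]{HX}. Noetherian induction as in \S\ref{ss-bounded} gives an integral divisor $M$ on $X$ that is big of bounded volume on the generic fibre.

By \cite[Theorem~1.9]{B4}, the existence of such an $M$ implies that the generalised pair on $W$ given by the canonical bundle formula is $\delta$-lc, for a fixed $\delta>0$. Its log canonical divisor $D$ is not pseudo-effective. Run a $D$-MMP to a Mori fibre space $W'\to W_2$. Replace $X$ by its good minimal model over $W'$. On a resolution, $K_X-h^*D_{W'}$ is effective and its multiples have trivial direct image, so now $K_X\sim_\Q h^*D_{W'}$.

The fibres of $X\bir W_2$ are uniruled. It suffices to show that this fibration is bounded, since we can then lower $\dim X$. So we pass to generic fibres over $W_2$. Then $W'$ is a $\delta$-lc Fano variety of Picard number one. By \cite{B2} it has a very ample divisor $L$ of bounded degree with $-K_{W'}\preceq L$. Also $-K_X$ is semiample.

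Let $k$ be the least integer such that $M+kL+E$ is pseudo-effective for some integral exceptional $E$. Replace $M$ by $M+(k+1)L+E$. Then $M$ is big, and $M-2L+E$ is not pseudo-effective for any exceptional $E$.

There is a terminal Calabi--Yau pair on $X$. So an $M$-MMP ends on a canonical variety on which $M$ is nef and big and $M-K$ is pseudo-effective. By \cite[Theorem~1.1]{B3}, $|mM|$ is birational for a bounded $m$. The degree $e$ of the image of the generic fibre is bounded, and so is the number $a$ in Lemma~\ref{l-slope} for $emM$.

Take $\mc V\subset h_*\OO(emM)$ of rank $r$, and write $\frac1r\det\mc V\equiv\mu L$. Apply Lemma~\ref{l-slope} on resolutions and push down to $X$. Since $K_X\preceq0$, we get $(\mu-a)L\preceq emM+E$. So $\mu\le a+2em$, and Lemma~\ref{l-height} applies.

\step{2} Suppose $0<\kappa(F)<\dim F$. Take the relative Iitaka fibration $X\bir I\bir W$. By induction, $\irr(R(I)/K)$ is bounded. Over the function field of $R(I)$, the variety $I$ is rationally connected. There Step~1, or Lemma~\ref{l-irr} in the non-uniruled case, bounds $\irr(R(X)/R(I))$.

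\step{3} Suppose that $F$ is of general type. Choose a bounded $m$ such that $|mK_F|$ is birational. Its image has bounded degree $e$; put $j=em$. Choose smooth models $h\colon X\to W$ such that every $h$-exceptional divisor is contracted on a fixed smooth model of $X$. Let $\lambda$ be the determinant of $h_*\omega_{X/W}^j$, and let $r$ be its rank.

After further blowing up $W$, we have $\lambda\sim_\Q\lambda_0+B$, where $\lambda_0$ is nef and $B$ has simple normal crossing support and coefficients in $[0,jr]$. To see this, take a weakly semistable reduction \cite{AK}. Its $j$-canonical direct image $\mc V^\sharp$ is nef \cite[Theorem~1.6]{F1}. At a divisor of $W$ with equation $t$, the pullback of $h_*\omega^j_{X/W}$ lies between $\mc V^\sharp$ and $t^{-j}\mc V^\sharp$. So we may take for $\lambda_0$ the normalised norm of $\det\mc V^\sharp$.

By Lemma~\ref{l-slope}, $h^*(K_W+\delta\lambda)\preceq K_X+E$ for a fixed $0<\delta\le1/(2jr)$ and an exceptional $E$. Hence $K_W+\delta\lambda$ is not pseudo-effective. Run an MMP for this generalised $\frac12$-lc pair, ending with a Mori fibre space $W'\to W_2$. Its generic fibre has a very ample $L$ of bounded degree, and $\lambda$ has bounded degree there.

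Over $K(W_2)$, put $N=m(K_X+(n+1)L)$. The sheaf $h_*\OO(N)$ is globally generated \cite[Theorem~1.4]{PS}. By weak positivity, the subsheaves of $h_*\omega^j_{X/W'}$ have degree at most $\deg\lambda$. So $X\bir W_2$ is bounded, by Lemma~\ref{l-height}. We conclude by induction on $\dim W$. \qed

\section{\bf Surfaces}\label{s-surf}

We prove cases (1) and (2) of Theorem~\ref{t-main}. We may assume $\dim Y\le2$. By Lemma~\ref{l-subfield}, we may assume that $\dim X\le2d$ and that $X$ has a map of degree $d$ onto a rationally connected variety $T$. We use induction on $d$ and $\dim X$; the hypotheses pass to the quotients that occur below.

\subsection{Reduction to elliptic surfaces}
By Lemma~\ref{l-irr}, we may assume that $Y=R(X)$ is a surface and that $\dim X\ge3$.

\step{1} Factor off a primitive map $X\bir X'$, and put $S=R(X')$. Both $\irr(S)$ and $\irr(X/S)$ are bounded. If $\dim S>0$, Lemma~\ref{l-irr}(3) finishes the proof. So we may assume that $X\bir T$ is primitive.

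Next define $S$ by $\C(S)=\C(T)\cap\C(Y)$. Then $S$ is rationally connected, and $T\bir S$ is an RC fibration by Lemma~\ref{l-subfield}. The same argument allows us to assume
\begin{equation}\label{e-nocommon}
\C(T)\cap\C(Y)=\C.
\end{equation}
So no nonconstant function on $T$ is algebraic over $\C(Y)$. By Lemma~\ref{l-subfield}, we may also assume that $Z\bir Y^d$ is birational onto its image. In particular $Z$ is not uniruled.

\step{2} Suppose that $Z$ is of general type. Apply Theorem~\ref{t-prim} to the moving part of a bounded birational pluricanonical system. Then apply Lemma~\ref{l-chain} to the resulting curves and their conjugates. This gives a bounded $G$-equivariant fibration of $Z$ with positive-dimensional fibres.

Take $X_1$ and $Y_1$ as in Lemma~\ref{l-subfield}. The norms of the pluricanonical sections show that $X\bir X_1$ is bounded. Theorem~\ref{t-bounded}, applied over $\C(Y_1)$, bounds $\irr(Y/Y_1)$. Induction bounds $\irr(Y_1)$.

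\step{3} Otherwise let $Z\bir Z'$ be the Iitaka fibration, and let $\Phi$ be its very general fibre. Then $\Phi$ has positive dimension and numerical Kodaira dimension zero.

Suppose that $p_1(\Phi)=Y$. Then $\kappa(Y)=0$, by (P3). A K3 surface of Picard number at least $12$ has an elliptic fibration with a section \cite[Chapter~14]{Hu}. Such surfaces have bounded degree of irrationality, and hence so do abelian surfaces. So do Enriques and bielliptic surfaces. We may therefore assume that $Y$ is a K3 surface not dominated by an abelian surface.

A quasi-\'etale cover of a minimal model of $\Phi$ is a product of an abelian variety and of irreducible Calabi--Yau and symplectic varieties \cite{HP}. If $\omega$ is the two-form of $Y$, then $p_i^*\omega$ has rank two. So each $p_i$ factors through a K3 factor. If $p_i$ and $p_j$ factor through the same one, then $(p_i,p_j)(\Phi)$ is Lagrangian for $p_j^*\omega-\lambda p_i^*\omega$, with $\lambda\ne0$ independent of $\Phi$. Its resolution has no holomorphic one-forms, so it does not move. Hence $\Phi$ does not move in $Y^d$, and $\kappa(Z)=0$.

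Then $T$, with its branch divisor taken with standard coefficients, has a klt Calabi--Yau model. Rationally connected pairs of this kind are bounded in codimension one \cite[Theorem~1.6, Corollary~1.8]{B4}. So $X$ is a cover of bounded degree of a bounded variety, with branch divisor of bounded degree. Hence $X$ is birationally bounded, and $\irr(Y)$ is bounded by \S\ref{ss-bounded}.

\step{4} In the remaining case $p_1(\Phi)$ is a curve, necessarily of genus one. Only finitely many of these curves pass through a general point of $Y$, as $Y$ is not uniruled. A general point of $X$ determines one of them, and $X\bir Y$ has connected fibres. So they are the fibres of an elliptic fibration $Y\to C$, which we take relatively minimal.

The gonality of $C$ is bounded by Lemma~\ref{l-irr}(3). It remains to bound the \emph{period} of $Y\to C$, that is, its order as a torsor under its Jacobian.

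Let $q_i\colon Z'\bir C$ be induced by $p_i$. Algebraic dependence of the $q_i$ is a $G$-invariant equivalence relation. By primitivity and \eqref{e-nocommon}, the $q_i$ are pairwise algebraically independent. So $G$ acts faithfully on $Z'$, and $T\bir T'=Z'/G$ has fibre $\Phi$. As $\kappa(\Phi)=0$, this fibre is a translate of an abelian subvariety of the product of the fibres of $Y$ over $q_1,\dots,q_d$.

\subsection{The non-isotrivial case}
The $d$ elliptic curves are pairwise non-isogenous, so $\Phi$ is their product. Hence $\omega_T=\sum p_i^*\omega$ is a nonzero form on $T$ for every nonzero rational two-form $\omega$ on $Y$. As $T$ is rationally connected, $p_g(Y)=0$. So $C=\PP^1$ and the Jacobian surface is rational. By Ogg--Shafarevich theory, the period is the least common multiple of the multiplicities of the fibres.

There are at least two multiple fibres, since $Y$ is not uniruled. Put one of largest multiplicity $m$ over $\infty$, and another over $0$. By the canonical bundle formula, there is an $\omega$ whose only pole is a simple one along the reduced fibre over $\infty$. Near the fibre over $0$ it is locally $dq\wedge\eta_0$, where $q$ is the coordinate on $C$ and $\eta_0$ is a logarithmic one-form.

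Let $\eta=\mathrm{Disc}^{1/12}dx/y$ be the multivalued relative one-form given by a Weierstrass equation of the Jacobian. After semistable reduction it is locally represented by logarithmic forms. Put $k=\dim T'$. For each set $I$ of $k$ indices such that the $q_i$, $i\in I$, are algebraically independent, define a nonzero multivalued canonical form on $T$ by
\[ \Omega_I=\bigwedge_{i\in I}p_i^*\omega\wedge\bigwedge_{j\notin I}p_j^*\eta=\frac{1}{k!}\,\omega_T^k\wedge\bigwedge_{j\notin I}p_j^*\eta. \]
These forms are regular over the generic point of $T'$. Let $v$ be a divisorial valuation of $T$ that is nontrivial on $T'$.

If no $q_j$ has a pole at $v$, then $\nu_v(\omega_T^k)$ is a positive integer. So $\nu_v(\Omega_I)\ge1$.

Suppose that $v(q_i)>0$ with $i\in I$, and let $e$ be the length of the orbit of $i$ under inertia. The $e$ pullbacks of $\eta_0$ are permuted cyclically. Their eigencombinations have orders at least $0,\frac1e,\dots,\frac{e-1}{e}$. Also $e\,v(q_i)\ge2$, because the fibre over $0$ is multiple. Therefore
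\[ \nu_v(\Omega_I)\ge v(q_i)+\tfrac{e-1}{2}\ge1+\tfrac12v(q_i). \]

Let $\Omega$ be the geometric mean of the $\Omega_I$, multiplied by $(q_1\cdots q_d)^{-\delta}$, where $\delta=2^{-d-1}/d$. Every index lies in some $I$, and there are at most $2^d$ sets $I$. So $\nu_v(\Omega)\ge1$ if no $q_j$ has a pole at $v$. If some $q_j$ has a pole, then $-v(q_j)\ge m/d$, and $\nu_v(\Omega)\ge\delta m/d$. Thus if $m\ge2^{d+1}d^2$, a power of $\Omega$ is a regular pluricanonical form on $T$. This is impossible, so $m$ and the period are bounded.

\subsection{The isotrivial case}\label{ss-iso}
Now $Y$ is birational to $(E\times\wt C)/\Lambda$, where $\Lambda$ is a finite group acting faithfully on both factors. We may assume $g(\wt C)\ge2$, since quotients of abelian surfaces were treated above. Let $\chi\colon\Lambda\to\mu$ be the linear part of the action on $E$, with image $\mu$, and put $C^\chi=\wt C/\ker\chi$. Put $N=12^dd!$.

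\step{1} Let $\wt Z'\bir T'$ be the Galois cover obtained by lifting all the $q_i$ to $\wt C$. Its group $\Gamma\subset\Lambda\wr S_d$ acts on $U=\operatorname{Lie}E^d=\C^d$ through a group $\overline\Gamma$ of order dividing $N$. Over $\wt Z'$, the fibres $\Phi$ are translates of a fixed abelian subvariety $A\subset E^d$. Put $V=\operatorname{Lie}A$. Let $de$ be an invariant form on $E$, and let $\xi=(p_i^*de)_i$, a $U$-valued form.

Let $\phi$ be a $\Gamma$-endomorphism of $U$. The first component of $\phi(\xi)$ is a holomorphic form on $X\times_CC^\chi$. This variety has an RC fibration onto $Y\times_CC^\chi$, so the form is pulled back from there. Hence
\[ \phi(\xi)=\lambda\xi+(q_i^*\psi)_i \]
for a scalar $\lambda$ and a holomorphic $\chi$-eigenform $\psi$ on $C^\chi$. In particular $\phi|_V$ is a scalar, so $V$ is an isotypic component of $U$.

Take $\phi$ to be the orthogonal projection with kernel $V$, and put $\theta=de-\psi$. Then the form $(\theta_i)=(p_i^*\theta)$ takes values in $V$. It follows that $Z'$ is generically finite over its image in $C^d$.

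The $\theta_i$ are pairwise non-proportional on $A$. Otherwise, by primitivity, they would all be proportional. The smallest quotient of the Albanese variety from which they are pulled back would then give a $\Gamma$-stable field of positive transcendence degree, algebraic over $\C(Y)$. This contradicts \eqref{e-nocommon}. Hence $\dim A\ge2$. As $\dim Z'\ge2$, we get $\dim X\ge4$. \emph{This completes the proof of case} (2).

In case (1), there are only finitely many possibilities for the lattice $H_1(A,\Z)\subset H_1(E,\Z)^d$. Indeed, there are finitely many possibilities for $V\subset\C^d$. If $|\mu|>2$, there are only two possible curves $E$. If $|\mu|\le2$, then $\kappa(Y)=1$, so $E$ has no complex multiplication and the lattice is $(V\cap\Z^d)\otimes H_1(E,\Z)$. This is the only use of the hypothesis in case (1).

\step{2} We define a boundary on $T'$. Let $\Delta$ be a prime divisor on a model of $T'$, with local equation $t$. For a divisorial valuation $v$ of $T$ over $\Delta$, let $w(v)$ be the value of $\nu_v$ on the product of a local generator of $K_{T'}+\Delta$ and an invariant volume form on $A$. Put
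\[ 1-\Theta_\Delta=\max_v\frac{1-w(v)}{v(t)}. \]
We have $w(v)\in\frac1N\Z_{\ge0}$, so the numbers $\Theta_\Delta\in[0,1)$ lie in a fixed DCC set.

The family has good reduction over $\wt Z'$. The inertia group of $\Delta$ acts faithfully on the special fibre, because the $\theta_i$ are non-proportional. Only the valuation of that fibre has $w(v)=0$, and for it $v(t)$ is the order of the inertia group. Hence $\Theta_\Delta\ge1/N$ on the branch divisor $B$ of $\wt Z'\bir T'$, and $\Theta_\Delta=0$ elsewhere.

Choose $T'$ so that $(T',B)$ is log smooth and every vertical divisor of a fixed smooth model of $T$ dominates a divisor of $T'$. Sections of divisible multiples of $K_{T'}+\Theta$ give pluricanonical forms on $T$, so $K_{T'}+\Theta$ is not big. On the other hand, $K_{T'}+B$ is big, since $\wt Z'$ is of general type. So $K_{T'}+(1-\delta)\Theta$ is not pseudo-effective for any $\delta>0$.

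Run an MMP for this divisor, and let $F$ be a general fibre of the resulting Mori fibre space. Fix $\delta$ small, depending only on $d$. By the ACC for lc thresholds and the global ACC \cite[Theorems~1.1 and 1.5]{HMX}, the pair $(F,\Theta)$ is lc and
\begin{equation}\label{e-antinef}
-(K_F+\Theta)\ \text{ is nef.}
\end{equation}
By \cite{B2}, the couple $(F,B)$ is bounded.

\step{3} Let $\widehat F\to F$ be a component of the cover with group $\overline\Gamma$. Let $\gamma\subset F$ be a general complete intersection curve of bounded degree, and let $\widehat\gamma\subset\widehat F$ be its preimage. Let $\Sigma\subset C$ be the branch set of $\wt C$, and put $C^\circ=C\setminus\Sigma$.

We have $q_i^*K_{\wt C}\preceq K_{\wt Z'}$, and some $q_i$ is nonconstant on $\widehat\gamma$. The orbifold canonical degree of $C$ is at least $\frac1{42}(2g(C)-2+|\Sigma|)$. Hence $g(C)$, $|\Sigma|$ and the degrees of the $q_i$ on $\widehat\gamma$ are bounded. So these data have finitely many topological types.

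The form $\theta$ defines a flat connection on $Y$ over $C^\circ$. Its holonomy is a class $\alpha$ in the compact group $H^1(C^\circ,E_\chi)$, where $E_\chi$ is $E$ twisted by $\chi$. Let $m$ be a bounded integer, to be chosen below. Let $D\subset\Sigma$ be the set of points under fibres of multiplicity greater than $m$. Let $\mc K$ be the group of classes such that
\begin{itemize}
\item their restrictions around the points of $\Sigma\setminus D$ vanish, and
\item their $d$ pullbacks to the open part of $\widehat\gamma$ give zero with coefficients in $E^d/A$.
\end{itemize}
By Step~1, $m!\,\alpha\in\mc K$. The number $c_1$ of components of $\mc K$ is bounded independently of $m$, since $\mc K$ is the kernel of one of finitely many homomorphisms.

The Lie algebra of $\mc K$ is a mixed Hodge substructure of $H^1(C^\circ,H_1(E,\mathbb R)_\chi)$. Suppose that its $F^1$ vanishes. Then it has type $(0,0)$, so it consists of periods of holomorphic $\chi$-eigenforms on $C^\chi$. Integrating such a form gives a section of the $(c_1m!)$-th multiple of the torsor. Hence the period is bounded.

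Otherwise there is a nonzero logarithmic $\overline\chi$-eigenform $\sigma$ on $C^\chi$, with poles only over $D$, such that $(\sigma_i)=(q_i^*\sigma)$ takes values in $\overline V$ on $\widehat\gamma$. The group $\mc K$ is locally constant as $F$ and $\gamma$ vary. So we may fix $\sigma$, and the relation holds on the general $\widehat F$. We show that this is impossible for large $m$.

\step{4} The form $\omega=\theta\wedge\sigma$ descends to $Y$. It has a pole, because $\sum\theta_i\wedge\sigma_i$ is a nonzero form on $T$. Since $K_Y$ is nef, $\omega$ also vanishes along the whole fibre over some point $y_0$.

Let $\mc W$ be the span of the $\sigma_i$ on $\widehat F$. It generates the cotangent space at the generic point. Let $s$ be any nonzero form of top degree that is a product of elements of $\mc W$. Let $\Delta$ be a prime divisor of $\widehat F$. We normalise orders along $\Delta$ by an equation $t$ of its image in $F$, and write $\Theta_\Delta$ for the coefficient of that image.

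(a) \emph{If $a$ is a local eigenfunction of inertia, vanishing on $\Delta$, with $da\in\mc W$, then $\ord_\Delta a\ge1-\Theta_\Delta$.} Since $(\sigma_i)$ takes values in $\overline V$, a combination $\theta'$ of the $\theta_i$ has the inverse eigenvalue. For $v$ over $\Delta$, the number $\nu_v(a\theta')$ is a positive integer. So $v(a)+w(v)\ge v(a)+\nu_v(\theta')\ge1$.

(b) \emph{If no $q_i$ maps $\Delta$ into $D$, then $\nu_\Delta(s)\ge1-\Theta_\Delta$.} Expand $s$ in products of eigenforms. A product of invariant forms is regular on $F$. Any other product has a factor as in (a).

(c) \emph{If $q_i$ maps $\Delta$ into $D$, then $\nu_\Delta(s)\ge0$ and $1-\Theta_\Delta\le\frac dm\ord_\Delta q_i^*D$.} Indeed, $v(q_i^*D)\ge m/d$ for every $v$ over $\Delta$.

(d) \emph{For some $\Delta$ and some $s$, we have $\nu_\Delta(s)\ge1-\Theta_\Delta+\frac1{2N}$.} Say $q_1$ is nonconstant on $\widehat F$, and choose $\Delta$ over $y_0$. Let $a$ be the pullback by $q_1$ of a local primitive of $\sigma$ vanishing over $y_0$. If $a$ is not an eigenfunction, two of its eigencomponents have orders differing by at least $1/N$. Apply (a) to the one of smaller order, and take $s$ divisible by the differential of the other.

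Suppose that $a$ is an eigenfunction. If inertia moved the sheet $1$ to a sheet $j$, then $(q_1,q_j)(\widehat F)$ would contain a branch of one of finitely many fixed analytic curves at $(y_0,y_0)$, and would be its Zariski closure. This is impossible for general $F$, since $q_1$ and $q_j$ are independent. So inertia fixes the sheet $1$. For $v$ over $\Delta$ we then have
\[ v(a)+w(v)\ge\nu_v(p_1^*\omega)\ge2, \]
because $\omega$ vanishes on the fibre over $y_0$. Hence $\ord_\Delta a\ge2(1-\Theta_\Delta)$. As $\ord_\Delta a\ge1/N$, any $s$ divisible by $da$ satisfies (d).

Take $s$ as in (d). Its norm is a rational pluricanonical form on $F$. Computing its degree on $\gamma$ by (b), (c) and (d), we find
\[ (K_F+\Theta)\cdot\gamma\ge\frac1{2N^2}-\frac cm, \]
with $c$ independent of $m$. For $m>2cN^2$ this contradicts \eqref{e-antinef}. The proof of Theorem~\ref{t-main} is complete. \qed

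\section{\bf Bounding irrationality of degenerations}

\subsection{Proof of Theorem~\ref{t-degen}(1)}
We prove the following statement by induction on $d$. Let $(X,B)$ be a klt pair of dimension $d$, with $X$ of Fano type over a smooth curve $Z$ and $K_X+B\sim_\Q0/Z$. Let $v$ be a divisorial valuation over a closed point of $Z$, with $a(v,X,B)\le1-t$. Then the residue field $\kappa(v)$ has degree of irrationality at most $c(d,t)$. The theorem follows on replacing $t$ by a smaller rational number and completing $tF$ to such a boundary. The case $d=1$ is trivial.

\step{1} Pass to a crepant terminal model and run a $K_X$-MMP over $Z$. We get a Mori fibre space $X\to X_1$ with $X$ terminal. The valuation $v$ restricts to a positive integral multiple of a divisorial valuation $v_1$ of $X_1$. The variety $X_1$ is of Fano type over $Z$. The canonical bundle formula \cite{Am} gives a klt Calabi--Yau pair $(X_1,B_1)$ over $Z$ with $a(v_1,X_1,B_1)\le1-t$. By induction, it suffices to bound the irrationality of $\kappa(v)$ over $\kappa(v_1)$.

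Extract $v$ with coefficient $t$ and apply boundedness of complements \cite[Theorem~1.8]{B1}, after running an MMP for the anti-log-canonical divisor. Shrinking $Z$, we get an lc complement $B^+$ on $X$ of bounded index with $a(v,X,B^+)<1$. By \cite{B2}, the generic fibre of $X\to X_1$ and the restriction of $\Supp B^+$ embed with bounded degree over $K=\C(X_1)$.

\step{2} By toroidalisation \cite[Theorem~2.1]{AK} and Noetherian induction, there are finitely many toroidal morphisms $(\mf X,\mf D)\to(\mf B,\mf E)$ of projective log smooth couples with the following property. For one of them, and some $K$-point of $\mf B\setminus\mf E$, the fibre of $\mf X\setminus\mf D$ is an open subset of the generic fibre of $X\setminus\Supp B^+$.

Cover $\mf X$ by finitely many charts carrying functions $y_1,\dots,y_r$, invertible off $\mf D$, whose logarithmic differentials are a basis of the relative logarithmic one-forms. On the interior of each fibre, $y$ is \'etale of bounded degree.

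Choose a smooth open model $U$ of $X_1$ on which $v_1$ is a smooth divisor $D_1$. We may assume that $U$ maps to $\mf B$, and $U\setminus D_1$ to $\mf B\setminus\mf E$. The normalised main component $Y$ of $U\times_{\mf B}\mf X$, with its boundary $\Sigma$, is toroidal over $(U,D_1)$ \cite[Theorem~3.11]{BQ}. The crepant transform of $B^+$ is at most $\Sigma$. So $a(v,Y,\Sigma)<1$, and since this is a non-negative integer it is zero.

\step{3} Choose a chart containing the centre of $v$, and a generator $\eta_1$ of $K_U+D_1$. Then $\eta=\eta_1\wedge\bigwedge d\log y_i$ generates $K_Y+\Sigma$ there, so $\nu_v(\eta)=0$. Thus the restriction $v'$ of $v$ to $K(y_1,\dots,y_r)$ is an lc place of $U\times\PP^r$, with boundary $D_1$ plus the coordinate hyperplanes. It is therefore monomial, and $\kappa(v')$ is purely transcendental over $\kappa(v_1)$. Finally, $[\kappa(v):\kappa(v')]$ is at most the degree of $y$. \qed

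\subsection{Proof of Theorem~\ref{t-degen}(2)}
We may assume $n=\dim W\ge1$. Choosing an integral primitive element, we realise $W$ birationally as a hypersurface $\Phi(x,y)=0$ in $\PP(1^{n+1},w)$, where $\Phi$ is monic of degree $e$ in $y$. Put
\[ \mc X=\{\Phi(x,y)=sz\}\subset\PP(1^{n+1},w,ew)\times\mathbb A^1_s. \]
The fibres over $s\ne0$ are weighted projective spaces, and $-K_{\mc X}=\OO(n+1+w)$ is relatively ample. The fibre $F$ over $0$ is integral and birational to $W\times\PP^1$.

Rescaling $x$ degenerates the affine cone over $\mc X$ to the toric variety $y^e=sz$. This variety is klt, and $\frac1e\operatorname{div}(s)$ is a component of its toric boundary. By inversion of adjunction, the cone over $\mc X$ is klt near the origin, and lc there with the boundary $\frac1e\operatorname{div}(s)$. By homogeneity the same holds along $s=0$. The action of $\mathbb G_m$ is free in codimension one, so $\mc X$ is klt and $(\mc X,\frac1eF)$ is lc. \qed

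\end{document}
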